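\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1.1in,top=1in,right=1.1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}

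\title[Bertini Theorems for Test Ideals and Ordinarity]{Bertini Theorems for Test Ideals and the Weak Ordinarity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplier ideals restrict to general hyperplane sections, and Bydlon showed that test ideals need not. We show that for pairs coming from characteristic zero the question is one of ordinarity. The Bertini theorem for test ideals, for all exponents and a dense set of primes, is equivalent to the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas. So are the corresponding forms of the Koll\'ar--Bertini theorem, of integral closedness, and of Nadel vanishing. For an explicit class of pairs on $\PP^3$ the defect in Bertini's theorem is computed exactly in terms of the Cartier operator of a hyperelliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

Many inductive arguments in characteristic $0$ rest on the fact that multiplier ideals restrict to general hyperplane sections. In characteristic $p>0$ there are Bertini theorems for strong F-regularity and F-purity \cite{SZ}, and for F-signature and Hilbert--Kunz multiplicity \cite{CRST}. There is none for the test ideal. Musta\c{t}\u{a} and Yoshida \cite{MY} showed that it need not restrict to the general fiber of a family, and Bydlon \cite{Byd} showed that it need not restrict to a general hyperplane of $\PP^n$ when $n\geq 3$. More recently, Polstra and Simpson \cite{PS} disproved the Bertini theorem for F-rationality.

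The counterexamples in \cite{Byd} are built from the characteristic, and their degrees grow with $p$. Bydlon asks whether some geometric or arithmetic property decides when the theorem holds, and whether it holds up to some degree \cite[Section 5]{Byd}. We take up these questions for a divisor $D$ fixed in characteristic $0$ and reduced modulo $p$. For a single exponent $t$, the test ideal of $tD$ is the reduction of the multiplier ideal once $p\gg0$ \cite{HY}. The problem is therefore to control all exponents at the same prime.

The answer involves ordinarity. The \emph{weak ordinarity conjecture} \cite{MS} predicts that a smooth projective variety $Y$ of dimension $n$ in characteristic $0$ has a dense set of reductions for which Frobenius is bijective on $H^n(Y,\OO_Y)$. The main result is Theorem \ref{thm:main}.

\begin{theorem*}
The following are equivalent.
\begin{enumerate}
\item The weak ordinarity conjecture.
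\item Every smooth projective variety $X\subseteq\PP^N$ with an effective divisor $D$ in characteristic $0$ has a dense set of reductions for which
$$\tau(X,tD)\cdot\OO_H=\tau(H,tD|_H)$$
for all $t\geq0$ and a general hyperplane section $H$.
\item Statement {\rm (2)} for projective spaces $X=\PP^N$.
\end{enumerate}
The same is true if the displayed equality is replaced by the Koll\'ar--Bertini theorem, by integral closedness, or by Nadel vanishing for the ideals $\tau(X,tD)$.
\end{theorem*}

Thus a Bertini theorem for test ideals on projective space, even at a sparse set of primes, would give every abelian variety over a number field infinitely many ordinary primes. By \cite{BST} it would also show that Du Bois singularities have dense F-injective type. The conjecture itself is not settled here.

The difficult implication comes from an unconditional statement about individual primes, Theorem \ref{thm:general}.

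\begin{theorem*}
For every smooth projective variety $Y$ of dimension $n\geq1$ in characteristic $0$ there is a hypersurface $D\subset\PP^{n+3}$ with the following property. For every reduction outside a proper closed set, for $t=1-1/p^e$ with $e\gg0$, and for a general hyperplane $H$, the length of
$$\tau(\PP^{n+3},tD)\cdot\OO_H\,\big/\,\tau(H,tD|_H)$$
is at least the dimension of the Frobenius-nilpotent part of $H^n(Y,\OO_Y)$.
\end{theorem*}

In dimension three, where Bertini's theorem first fails, Theorem \ref{thm:dim3} computes such a length exactly. One consequence is the following (Corollary \ref{cor:primes}).

\begin{theorem*}
Given an elliptic curve over $\Q$, there are a quartic $G$ and a quadric $Q$ in $\PP^3_\Q$ such that, for $p\gg0$, Bertini's theorem holds modulo $p$ for all the ideals $\tau(\PP^3,\frac12G+tQ)$ if and only if the curve is ordinary at $p$.
\end{theorem*}

The closest earlier results are those of Musta\c{t}\u{a}--Srinivas \cite{MS} and Musta\c{t}\u{a} \cite{Mus}. Together they show that weak ordinarity is equivalent to the equality of test ideals and multiplier ideals, for all exponents, at a dense set of primes. We use the theorem of \cite{MS} for the implication (1)$\Rightarrow$(2). From \cite{Mus} we take the idea of reading Frobenius on $H^n(Y,\OO_Y)$ from the lowest degree part of the test ideal of a cone.

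The new difficulty is that Bertini's theorem only compares two test ideals with each other, and gives no lower bound for either. We obtain a lower bound by moving a divisor on $Y$ in a one-parameter family, chosen so that the Taylor coefficients of the logarithmic $n$-forms span the top de Rham cohomology of the complement. The test ideal of the total space is then large for \emph{every} large $p$, ordinary or not. The test ideal of a hyperplane section sees only one member of the family.

\section{Background and Motivation}

\subsection{Test Ideals}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q=p^e$. Exponents are rational. Let $X$ be a smooth variety over $k$. Locally choose a generator $\Phi$ of $\Hom(F_*\OO_X,\OO_X)$ over $F_*\OO_X$, and regard it as an additive map with $\Phi(a^pb)=a\Phi(b)$. On a polynomial ring $S=k[x_1,\ldots,x_r]$ we use the map $\Phi=\Phi_S$ that sends $\prod x_i^{a_i-1}$ to $\prod x_i^{a_i/p-1}$ if $p$ divides every $a_i$, and to $0$ otherwise.

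The test ideal of $\Delta=t\Div(f)$ is $\tau(X,\Delta)=\tau(f^t)=\Phi^e(f^{\lceil tq\rceil}\OO_X)$ for $e\gg0$. We use the following standard facts \cite{BMS1,BMS2}. Test ideals decrease as $\Delta$ increases, and they commute with smooth pullback. They are trivial if $\Delta$ has simple normal crossings and coefficients less than $1$. For an integer $a\geq 0$,
\begin{equation}\label{eq:root}
\tau(f^{a/q})=\Phi^e(f^a\OO_X),
\end{equation}
and for an effective $\Q$-divisor $\Delta$,
\begin{equation}\label{eq:rules}
\tau(X,\Delta+\Div g)=g\,\tau(X,\Delta),\qquad \Phi^e(\tau(X,\Delta))=\tau(X,\Delta/q).
\end{equation}

Let $H=V(l)$ be a smooth divisor with no component in the support of the effective divisor $D$. Taking $l$ as a local coordinate shows that $\Phi^e(l^{q-1}\cdot-)$ induces a generator of $\Hom(F^e_*\OO_H,\OO_H)$. This is the simplest case of F-adjunction \cite{Sch}. By \eqref{eq:root},
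\begin{equation}\label{eq:adj}
\tau\big(X,\tfrac aqD+(1-\tfrac1q)H\big)\cdot\OO_H=\tau\big(H,\tfrac aqD|_H\big).
\end{equation}
In particular $\tau(H,tD|_H)\subseteq\tau(X,tD)\cdot\OO_H$ for every $t$.

\begin{definition}
Let $X\subseteq\PP^N_k$ be a smooth projective variety and $D$ an effective divisor on $X$. Write $H$ for a hyperplane section. We consider four properties of $(X,D)$.
\begin{itemize}
\item[(B)] For each $t\geq0$, $\tau(X,tD)\cdot\OO_H=\tau(H,tD|_H)$ for general $H$.
\item[(KB)] For each $t\geq0$ and $0\leq\epsilon<1$, $\tau(X,tD+\epsilon H)=\tau(X,tD)$ for general $H$.
\item[(IC)] For each $t\geq0$, the ideal $\tau(X,tD)$ is integrally closed.
\item[(NV)] $H^i(X,\omega_X(m)\otimes\tau(X,tD))=0$ whenever $i>0$, $0\leq t<1$, and $mH-tD$ is ample.
\end{itemize}
\end{definition}

Multiplier ideals in characteristic $0$ have all four properties \cite[Chapter 9]{Laz}. For test ideals, (B) and (KB) can fail by \cite{Byd}, (IC) can fail by \cite{MY}, and (NV) can fail because Kodaira vanishing does.

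\subsection{Relating Ordinarity to Test Ideals}

Let $K$ be an algebraically closed field of characteristic $0$. Data of finite type over $K$ have a model over a finitely generated subring $A\subset K$. For a closed point $s\in\Spec A$, a subscript $s$ denotes the geometric fiber, over $k=\overline{k(s)}$. We may enlarge or localize $A$ freely, since the existence of a dense set of closed points with a given property does not depend on the model \cite[\S2.2]{MS}.

For a smooth projective variety $Z$ of dimension $n$ over $k$, let $\nu(Z)$ be the dimension of the subspace of $H^n(Z,\OO_Z)$ killed by a power of Frobenius. Frobenius is bijective on $H^n(Z,\OO_Z)$ exactly when $\nu(Z)=0$.

\begin{conjecture}[Weak ordinarity, {\cite[Conjecture 1.1]{MS}}]\label{conj:wo}
If $Y$ is a smooth projective variety over $K$, then $\nu(Y_s)=0$ for a dense set of closed points $s\in\Spec A$.
\end{conjecture}

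\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:MS}
Assume Conjecture \ref{conj:wo}. Let $X_1,\ldots,X_r$ be smooth varieties over $K$, with effective divisors $D_i$. Then there is a dense set of closed points $s$ such that $\tau(X_{i,s},tD_{i,s})=\J(X_i,tD_i)_s$ for all $i$ and all $t\geq0$.
\end{theorem}

\subsection{The Cartier Operator}\label{ss:cartier}

Let $C$ denote the Cartier operator on rational forms of top degree on a smooth variety $Z$ over $k$. It is additive, satisfies $C(a^p\eta)=aC(\eta)$, kills exact forms, and fixes the forms $d\log z_1\wedge\cdots\wedge d\log z_n$. It maps the sheaf $\omega_Z(pE)$ onto $\omega_Z(E)$ for any divisor $E$. If $Z$ is projective, $C$ on $H^0(Z,\omega_Z)$ is Serre dual to Frobenius on $H^n(Z,\OO_Z)$, so its nilpotent part has dimension $\nu(Z)$.

Now let $Y$ be a smooth projective variety of dimension $n\geq1$, over $K$ or over $k$. Let $\pi:Y\to\PP^{n+1}$ be finite and birational onto a hypersurface $Y'=V(g)$ of degree $d$. Let $S$ be the polynomial ring in $x_0,\ldots,x_{n+1}$, and put
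$$\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots\wedge dx_{n+1}.$$
If $\rho$ is a homogeneous fraction of degree $d-n-2$ with denominator prime to $g$, write $\Res(\rho)$ for the Poincar\'e residue of $\rho\Omega/g$ along $Y'$. It is a rational $n$-form on $Y$, and it vanishes only if $g$ divides the numerator of $\rho$. Put
$$V_0=\{u\in S_{d-n-2}\ :\ \Res(u)\in H^0(Y,\omega_Y)\}.$$
Given $h_0\in S_{n+1}$ prime to $g$, with divisor $E$ on $Y$, put
$$V_1=\{u\in S_{d-1}\ :\ \Res(u/h_0)\in H^0(Y,\omega_Y(E))\}.$$
Then $S_{n+1}V_0\subseteq V_1$. Duality for $\pi$ gives $\pi_*\omega_Y\subseteq\omega_{Y'}=\OO_{Y'}(d-n-2)$, and $S_j\to H^0(\OO_{Y'}(j))$ is bijective for $j<d$. Hence the two residue maps give isomorphisms
$$V_0\cong H^0(Y,\omega_Y),\qquad V_1\cong H^0(Y,\omega_Y(E)).$$

In characteristic $p$, extend $\Phi_S$ to fractions. Checking on monomials shows that $C(\rho\Omega)=\Phi_S(\rho)\Omega$ for $\rho$ homogeneous of degree $-n-2$. The Cartier operator commutes with the residue along the smooth locus of $Y'$, as one sees in local coordinates. Therefore, for $\rho$ of degree $d-n-2$ as above,
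\begin{equation}\label{eq:res}
C(\Res(\rho))=\Res\big(\Phi_S(g^{p-1}\rho)\big).
\end{equation}

\section{Computation of Test Ideals for Families of Cones}\label{sect:comp}

We begin with an upper bound. It says that terms of higher order cannot enlarge the lowest degree part of a test ideal, once the exponent is close enough to its limit.

\begin{lemma}\label{lem:lowest}
Let $S$ be a polynomial ring in $r$ variables over $k$, with homogeneous maximal ideal $\m$. Let $\delta\geq0$ be an integer. Let $\theta\in S$ have lowest degree part $\theta_0$, of degree $(p-1)(\delta+r)$. Put $\varphi=\Phi(\theta\cdot-)$ and $\varphi_0=\Phi(\theta_0\cdot-)$.
\begin{enumerate}
\item[(a)] The map $\varphi$ preserves $\m^\delta$ and $\m^{\delta+1}$, and induces $\varphi_0$ on $\m^\delta/\m^{\delta+1}=S_\delta$.
\item[(b)] Write $S_\delta=W\oplus W_{\rm nil}$, with $\varphi_0$ bijective on $W$ and nilpotent on $W_{\rm nil}$. If $e\geq\delta+\dim S_\delta$, then $\varphi^e(S)\subseteq W+\m^{\delta+1}$.
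\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ sends forms of degree $i$ to forms of degree $(i-r(p-1))/p$, and to zero if this is not an integer. So every term of an element of $\varphi(\m^j)$ has degree at least $\delta+(j-\delta)/p$. The contribution of $\theta-\theta_0$ has strictly larger degree. This proves (a). It also shows that $\varphi(\m^j)\subseteq\m^{j+1}$ for $j<\delta$, whence $\varphi^\delta(S)\subseteq\m^\delta$. By (a), $\varphi^e(S)\subseteq\varphi_0^{e-\delta}(S_\delta)+\m^{\delta+1}$. Finally $\varphi_0^{e-\delta}(S_\delta)=W$ when $e-\delta\geq\dim S_\delta$.
\end{proof}

\begin{lemma}\label{lem:nil}
In the setting of Section \ref{ss:cartier} over $k$, let $h$ be a nonzero form with $\delta=d+\deg h-n-2\geq0$. Take $\theta_0=(gh)^{p-1}$ in Lemma \ref{lem:lowest}. Then $hV_0\cap W_{\rm nil}$ has dimension $\nu(Y)$.
\end{lemma}

\begin{proof}
For $u\in V_0$ we have $\varphi_0(hu)=h\,\Phi(g^{p-1}u)$. By \eqref{eq:res}, the isomorphism $hV_0\cong H^0(Y,\omega_Y)$ carries $\varphi_0$ to $C$.
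\end{proof}

The rest of this section gives a lower bound on the total space of a family. Let $Y$ be a smooth projective variety of dimension $n\geq1$ over $K$. A general projection gives $\pi:Y\to\PP^{n+1}$ as in Section \ref{ss:cartier}. Choose $h_0\in S_{n+1}$ so that $E$ is smooth. Then $U=Y\setminus E$ is affine, and
$$H^n_{\rm dR}(U)=\Omega^n(U)/d\,\Omega^{n-1}(U)$$
is finite dimensional \cite{Gro}. Differentiating a form with respect to the equation of its polar divisor raises the order of the pole, as in Griffiths' work \cite{Gri}. The next lemma shows that a single well chosen parameter produces all of $H^n_{\rm dR}(U)$ in this way.

\begin{lemma}\label{lem:curve}
There are an integer $i_0$ and a polynomial $h(w)\in S_{n+1}[w]$ with $h(0)=h_0$ that have the following property. Expand $h_0/h(w)=\sum_{i\geq0}b_iw^i$ with $b_i\in\OO(U)$. Then $H^n_{\rm dR}(U)$ is spanned by the classes of the forms $b_i\eta$, where $i\leq i_0$ and $\eta\in H^0(Y,\omega_Y(E))$.
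\end{lemma}

\begin{proof}
Let $m_1,\ldots,m_M$ be the monomials of degree $n+1$, and put $z_j=m_j/h_0\in\OO(U)$. By Kodaira vanishing, $\pi_*\omega_Y$ is $(n+1)$-regular. Hence the $S$-module $\bigoplus_{j\geq n+1}H^0(Y,\omega_Y\otimes\pi^*\OO(j))$ is generated in degree $n+1$. It follows that $\Omega^n(U)=\bigcup_jH^0(Y,\omega_Y(jE))$ is spanned by the forms $z^\alpha\eta$, with $\alpha$ a multi-index and $\eta\in H^0(Y,\omega_Y(E))$.

For such an $\eta$ and a linear functional $\chi$ on $H^n_{\rm dR}(U)$, consider the series
$$P_{\chi,\eta}=\chi\Big(\frac{\eta}{1-\sum_jT_jz_j}\Big)=\sum_\alpha\frac{|\alpha|!}{\alpha!}\,\chi(z^\alpha\eta)\,T^\alpha\ \in K[[T_1,\ldots,T_M]].$$
These series span a finite dimensional space $L$. We claim that a substitution $T_j=w^{n_j}$, with suitable $n_j>0$, is injective on $L$.

Order the monomials first by total degree and then lexicographically. Choose a basis of $L$ whose members have distinct least monomials. Let $b\geq2$ exceed the degrees of these monomials, and put $n_j=b^M+b^{M-j}$. Then $T^\alpha$ becomes the power of $w$ with exponent
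$$|\alpha|\,b^M+\textstyle\sum_j\alpha_jb^{M-j}.$$
On monomials with $|\alpha|<b$ this exponent is strictly increasing and less than $b^{M+1}$. On the remaining monomials it is at least $b^{M+1}$. So the members of the basis become nonzero series with distinct orders in $w$, and the claim follows.

Set $h(w)=h_0-\sum_jw^{n_j}m_j$. The substitution turns $P_{\chi,\eta}$ into $\sum_i\chi(b_i\eta)w^i$. If $\chi$ kills every $b_i\eta$, then every $P_{\chi,\eta}$ is zero. As $K$ has characteristic $0$, $\chi$ then kills every $z^\alpha\eta$, so $\chi=0$. Thus the forms $b_i\eta$ span $H^n_{\rm dR}(U)$, and finitely many $i$ suffice.
\end{proof}

Fix $h(w)$ and $i_0$ as in the lemma.

\begin{lemma}\label{lem:span}
There is a model over a ring $A$ such that, for every closed point $s$, we have $p>i_0$ and
$$H^0(Y_s,\omega_{Y_s}(E_s))\subseteq\sum_{i\leq i_0}C\big(b_i\,H^0(Y_s,\omega_{Y_s}(E_s))\big).$$
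\end{lemma}

\begin{proof}
Choose a model in which $Y_A$ and $E_A$ are smooth over $A$, the complement $U_A$ is affine, and $i_0!$ is invertible. After localizing $A$, the modules $H^a(Y_A,\Omega^b(\log E_A))$ and $\mathbb H^j(Y_A,\Omega^\bullet(\log E_A))$ are free and commute with base change. Here differentials are relative to $A$. The logarithmic Hodge spectral sequence degenerates in characteristic $0$ \cite[3.2.13]{Del}. Hence for all $s$ and $j$,
$$\dim\mathbb H^j(Y_s,\Omega^\bullet(\log E_s))=\sum_{a+b=j}\dim H^a(Y_s,\Omega^b(\log E_s)).$$

Let $\mathscr H^b$ be the cohomology sheaves of $\Omega^\bullet(\log E_s)$. The Cartier isomorphism identifies $\mathscr H^b$ with $\Omega^b(\log E_s)$ \cite[4.2]{DI}. By the equality of dimensions, the spectral sequence with $E_2^{a,b}=H^a(Y_s,\mathscr H^b)$ degenerates. So its edge map
$$\mathbb H^n(Y_s,\Omega^\bullet(\log E_s))\longrightarrow H^0(Y_s,\mathscr H^n)\xrightarrow{\ C\ }H^0(Y_s,\omega_{Y_s}(E_s))$$
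is surjective. If a class is represented on $U_s$ by the $n$-form $\xi$, its image is $C(\xi)$.

Take an $A$-basis of $\mathbb H^n(Y_A,\Omega^\bullet(\log E_A))$, and represent its restriction to $U_A$ by $n$-forms $\xi_j$. By Lemma \ref{lem:curve}, over $K$ there are identities
$$\xi_j=\sum_{i\leq i_0}b_i\eta_{ij}+d\beta_j,\qquad \eta_{ij}\in H^0(Y,\omega_Y(E)),\quad\beta_j\in\Omega^{n-1}(U).$$
There are finitely many of them, so we may enlarge $A$ until they hold over $A$. For every $s$, the forms $C(\xi_{j,s})=\sum_iC(b_i\eta_{ij,s})$ then span $H^0(Y_s,\omega_{Y_s}(E_s))$.
\end{proof}

We also arrange that every $\pi_s$ is finite and birational onto the integral hypersurface $V(g_s)$. Then Section \ref{ss:cartier} applies to each $Y_s$.

\begin{proposition}\label{prop:total}
Fix a closed point $s$ of this model and omit it from the notation. Let $R=S[w]$ and $f=g\cdot h(w)$. For every $e\geq1$ there is a nonzero $a_e\in k[w]$ such that
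$$a_e\cdot V_1\subseteq\tau(R,f^{1-1/q}).$$
\end{proposition}

\begin{proof}
Let $\varphi_R=\Phi_R(f^{p-1}\cdot-)$, so that $\tau(R,f^{1-1/q})=\varphi_R^e(R)$ by \eqref{eq:root}. Write $h(w)^{p-1}=\sum_iv_iw^i$, with $v_i\in S_{(p-1)(n+1)}$. For $u\in V_1$ put $\psi_i(u)=\Phi_S(g^{p-1}v_iu)\in S_{d-1}$, and let $\eta=\Res(u/h_0)$. By \eqref{eq:res},
\begin{equation}\label{eq:psi}
\Res\big(\psi_i(u)/h_0\big)=C\big(\Res(v_iu/h_0^p)\big)=C\big((v_i/h_0^{p-1})\,\eta\big).
\end{equation}
The form $(v_i/h_0^{p-1})\eta$ is a global section of $\omega_Y(pE)$. Hence $\psi_i(u)\in V_1$, and $\varphi_R$ preserves $V_1[w]=V_1\otimes_kk[w]$.

Since $h(w)^p\equiv h_0^p$ modulo $w^p$, we have $(h(w)/h_0)^{p-1}\equiv h_0/h(w)$ modulo $w^p$. Thus $v_i/h_0^{p-1}=b_i$ for $i<p$. By \eqref{eq:psi} and Lemma \ref{lem:span}, the elements $\psi_i(u)$ with $i<p$ span $V_1$. For $i<p$ we also have
$$\varphi_R(w^{p-1-i}u)\equiv\psi_i(u)\pmod w.$$
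So the $k[w]$-submodule $\varphi_R(V_1[w])$ maps onto $V_1[w]/wV_1[w]$, and therefore has full rank in $V_1[w]$. Equivalently, the extension of $\varphi_R$ to $V_1\otimes_kk(w)$ is surjective. The same is then true of $\varphi_R^e$. Hence $\varphi_R^e(V_1[w])$ has full rank, and it contains $a_eV_1$ for some $a_e\neq0$.
\end{proof}

\section{Examples and Counterexamples}

Comparing the two bounds turns each non-ordinary reduction into a counterexample to Bertini's theorem.

\begin{theorem}\label{thm:general}
Let $Y$ be a smooth projective variety of dimension $n\geq1$ over $K$. There are a hypersurface $D\subset\PP^{n+3}_K$, an integer $e_0$, and a model over a ring $A$ with the following property. Let $s\in\Spec A$ be a closed point, let $e\geq e_0$, and put $t=1-1/p^e$. Then for a general hyperplane $H\subset\PP^{n+3}_k$,
$$\operatorname{length}\frac{\tau(\PP^{n+3}_k,tD_s)\cdot\OO_H}{\tau(H,tD_s|_H)}\ \geq\ \nu(Y_s).$$
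In particular, if $\nu(Y_s)>0$, then $(\PP_k^{n+3},D_s)$ satisfies neither {\rm (B)} nor {\rm (KB)}.
\end{theorem}

\begin{proof}
Use the construction of Section \ref{sect:comp}. Let $D$ be defined by the homogenization of $f=g\cdot h(w)$. Put $\delta=d-1$ and $e_0=\delta+\dim S_\delta$. Fix $s$ and $e\geq e_0$, and work in the affine chart $\Spec R$ over $k$.

A general hyperplane has an equation $w=c+l$, where $l\in S_1$ and $c\in k$ satisfies $a_e(c)\neq0$ and $h(c)\neq0$. Its coordinate ring is $S$, and the restriction of $f$ to it is
$$\bar f=g\cdot h(c+l)=g\cdot h(c)+(\text{terms of higher degree}).$$
The form $g\cdot h(c)$ has degree $\delta+n+2$. So Lemma \ref{lem:lowest} applies to $\theta=\bar f^{p-1}$, and by \eqref{eq:root} it gives
$$\tau(S,\bar f^{\,t})\subseteq W+\m^{\delta+1}.$$

By Lemma \ref{lem:nil}, the space $N=h(c)V_0\cap W_{\rm nil}$ has dimension $\nu(Y_s)$. It lies in $V_1$. Hence Proposition \ref{prop:total} gives
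$$a_e(c+l)\cdot N\subseteq\tau(R,f^t)\cdot S.$$
If $0\neq u\in N$, then $a_e(c+l)u\equiv a_e(c)u$ modulo $\m^{\delta+1}$, and this is a nonzero element of $W_{\rm nil}$. So $a_e(c+l)N$ meets $\tau(S,\bar f^{\,t})$ only in $0$, which proves the inequality.

By \eqref{eq:adj}, the ideal $\tau(\PP^{n+3}_k,tD_s+tH)$ restricts to $\tau(H,tD_s|_H)$. It therefore differs from $\tau(\PP_k^{n+3},tD_s)$ when $\nu(Y_s)>0$.
\end{proof}

For hyperelliptic curves the same mechanism works in dimension three, and the defect can be computed exactly. Give $\PP^3$ the coordinates $(x:y:w:v)$, and let $g(x,y)$ be a squarefree form of degree $2\gamma+2$, with $\gamma\geq1$. Put
$$\Lambda=V(x,y),\qquad G=V(g),\qquad Q=V(xv-yw),\qquad\Delta_t=\tfrac12G+tQ.$$
Thus $\Lambda$ is a line on the smooth quadric $Q$, and $G$ is a union of planes through $\Lambda$. Let $\Gamma$ be the smooth projective curve $z^2=g(x,y)$, which has genus $\gamma$.

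\begin{theorem}[Dimension 3]\label{thm:dim3}
Work over $k$, with $p$ odd and $p\geq\gamma$. Then $\tau(\PP^3,\Delta_t)=\mathscr I_\Lambda^\gamma$ for $0\leq t<1$. There is a dense open set of planes $H$ such that, for all $e\geq1$ and $t=1-1/p^e$,
$$\operatorname{length}\frac{\tau(\PP^3,\Delta_t)\cdot\OO_H}{\tau(H,\Delta_t|_H)}=\dim\ker\big(C^e:H^0(\Gamma,\omega_\Gamma)\to H^0(\Gamma,\omega_\Gamma)\big).$$
This is the $a$-number of $\Gamma$ for $e=1$, and $\gamma$ minus the $p$-rank of $\Gamma$ for $e\geq\gamma$. Bertini's theorem holds for all the ideals $\tau(\PP^3,\Delta_t)$, $t\geq0$, if and only if $\Gamma$ is ordinary.
\end{theorem}

\begin{proof}
Away from $\Lambda$, the divisor $G+Q$ has simple normal crossings, and so does its restriction to a general plane. For $t<1$ all the test ideals are trivial there. The line $\Lambda$ is covered by the charts $v=1$ and $w=1$, which play symmetric roles. So let $S=k[x,y]$, $\m=\langle x,y\rangle$, $R=S[w]$, and $h=x-wy$. Put $\psi=\Phi_S(g^{(p-1)/2}\cdot-)$, and define $\psi_R$ likewise.

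\emph{Step 1: the test ideal of $\frac12G$.} Let $l'$ be a linear form in $x,y$, and let $B$ be its divisor on $\Gamma$, of degree $2$. For $i\geq0$, the map
\begin{equation}\label{eq:hyp}
u\longmapsto\frac{u\,(y\,dx-x\,dy)}{z\,(l')^i}
\end{equation}
identifies $S_{\gamma-1+i}$ with the anti-invariant part of $H^0(\Gamma,\omega_\Gamma(iB))$ under $z\mapsto-z$. Since $1/z=g^{(p-1)/2}/z^p$, it identifies $\psi:S_{\gamma-1+pi}\to S_{\gamma-1+i}$ with the Cartier operator.

For $i\geq1$ the map $C:H^0(\omega_\Gamma(piB))\to H^0(\omega_\Gamma(iB))$ is surjective, by an argument of Tango \cite{Tan}. Indeed, it is dual to Frobenius $H^1(\OO_\Gamma(-iB))\to H^1(\OO_\Gamma(-piB))$. The exact sequence $0\to\OO_\Gamma\to F_*\OO_\Gamma\to F_*\omega_\Gamma$ embeds the kernel of this map in $H^0(\omega_\Gamma(-piB))$, which is zero because $2pi>2\gamma-2$. The operator $C$ commutes with the involution, so
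\begin{equation}\label{eq:onto}
\psi^e(S_{\gamma-1+q})=S_\gamma\qquad\text{for all }e\geq1.
\end{equation}

The ideal $\tau(S,g^{1/2})$ contains a power of $\m$, and $\psi$ maps it onto itself by \eqref{eq:rules}. So it contains $\m^\gamma$ by \eqref{eq:onto}. On the other hand it equals $\psi^e(gS)$ for $e\gg0$, and $\psi$ preserves $\m^\gamma$ by Lemma \ref{lem:lowest}(a) with $\delta=\gamma-1$. Therefore $\tau(S,g^{1/2})=\m^\gamma$, and $\tau(R,g^{1/2})=\m^\gamma R$.

\emph{Step 2: the test ideal on $\PP^3$.} By \eqref{eq:rules},
$$\tau(R,g^{1/2}h^{1-1/q})=\psi_R^e(h^{q-1}\m^\gamma R).$$
We have $h^{q-1}=\sum_{i=0}^{q-1}w^ix^{q-1-i}y^i$. So for $u\in S_\gamma$ and $0\leq i<q$, this ideal contains
$$\psi_R^e(h^{q-1}w^{q-1-i}u)=\psi^e(x^{q-1-i}y^iu).$$
These elements span $S_\gamma$ by \eqref{eq:onto}. With Step 1 and monotonicity, this gives $\tau(\PP^3,\Delta_t)=\mathscr I_\Lambda^\gamma$ for all $t<1$.

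\emph{Step 3: the test ideal on $H$.} A general plane has an equation $w=c+l$, with $l\in S_1$ and $g(c,1)\neq0$. It meets $\Lambda$ only at the origin of $\Spec S$. The restriction of $h$ is $\bar h=h_c-ly$, where $h_c=x-cy$. As in Step 2, the test ideal on $H$ for $t=1-1/q$ is
$$I=\psi^e(\bar h^{q-1}\m^\gamma)=\varphi^e(\m^\gamma),\qquad\text{where }\varphi=\psi(\bar h^{p-1}\cdot-).$$
By Lemma \ref{lem:lowest}(a) with $\delta=\gamma$, the image of $I$ in $\m^\gamma/\m^{\gamma+1}$ is $\varphi_0^e(S_\gamma)$, where $\varphi_0=\psi(h_c^{p-1}\cdot-)$.

Take $l'=h_c$ and $i=1$ in \eqref{eq:hyp}. Then $B$ consists of two distinct points, and $\varphi_0$ becomes the Cartier operator on $H^0(\omega_\Gamma(B))$. The subspace $h_cS_{\gamma-1}$ corresponds to $H^0(\omega_\Gamma)$. The residue at one point of $B$ identifies the quotient with $k$, and $C$ acts on it bijectively, by taking $p$-th roots. It follows that the codimension of $\varphi_0^e(S_\gamma)$ in $S_\gamma$ is the dimension of the kernel of $C^e$ on $H^0(\omega_\Gamma)$. It also follows that $\varphi_0^e(S_\gamma)$ contains a form $u$ not divisible by $h_c$.

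It remains to show that $I$ contains $\m^{\gamma+1}$ locally at the origin. We have $I\supseteq\psi^e(\bar h^q\m^\gamma)=\bar h\,\m^\gamma$, and $S_{\gamma+1}=h_cS_\gamma+k\cdot yu$. Hence $\m^{\gamma+1}\subseteq I+\m^{\gamma+2}$, and Nakayama's lemma applies. This proves the formula for the length.

If $\Gamma$ is not ordinary, Bertini's theorem fails at $t=1-1/p$. If $\Gamma$ is ordinary, it holds for every $t=1-1/q$. It then holds for all $t<1$ by monotonicity, and for all $t$ by \eqref{eq:rules}.
\end{proof}

\begin{corollary}\label{cor:primes}
Suppose that $g$ has rational coefficients. Let $\Sigma$ be the set of primes modulo which Bertini's theorem fails for some $\tau(\PP^3,\Delta_t)$. The following hold up to finitely many primes.
\begin{enumerate}
\item If $\Gamma$ is an elliptic curve, then $\Sigma$ is its set of supersingular primes. If $\Gamma$ has no complex multiplication, then $\Sigma$ is infinite and has density $0$.
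\item If $g=y(x^\ell+y^\ell)$ for an odd prime $\ell$, then $\Sigma=\{p: p\not\equiv1\bmod\ell\}$. So the density of $\Sigma$ can be arbitrarily close to $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:dim3} and the theorems of Elkies \cite{Elk} and Serre \cite{Ser} on supersingular primes.

For (2), the forms $\eta_i=x^{i-1}dx/z$, for $1\leq i\leq\gamma=(\ell-1)/2$, are a basis of the regular forms on $z^2=x^\ell+1$. The form $C(\eta_i)$ involves only those $\eta_j$ with $pj\equiv i\bmod\ell$. So if $C$ is bijective, multiplication by $p$ permutes $\{1,\ldots,\gamma\}$ modulo $\ell$. The sum $(\ell^2-1)/8$ of this set is nonzero modulo $\ell$, which forces $p\equiv1$. Conversely, if $p\equiv1\bmod\ell$, then $C(\eta_i)=\binom{(p-1)/2}{i(p-1)/\ell}\eta_i\neq0$.
\end{proof}

Supersingular elliptic curves exist in every characteristic. So Theorem \ref{thm:dim3} gives, for every odd $p$, a counterexample whose support has degree $6$. No bound on the degree that grows with $p$ can guarantee Bertini's theorem.

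\begin{remark}
It is essential that the coefficients vary with a single parameter $t$. For any $p$, let $f=(xy)^{p-1}(x+y)(x-wy)^{p-1}$. As in Step 2 above, $\tau(R,f^{1/p})$ contains $\Phi_S((xy)^{p-1}(x+y)x^{p-1})=x$, and similarly $y$. On a general plane, $\bar f$ has order $3p-2$ at the origin, so the linear part of $\Phi_S(\bar fu)$ depends only on the constant term of $u$. Hence $\tau(S,\bar f^{1/p})$ does not contain $\m$. One fixed quintic surface therefore supports a counterexample in every characteristic.
\end{remark}

Non-ordinary reduction also obstructs the other two properties.

\begin{proposition}\label{prop:other}
Let $Y$ be a smooth projective variety of dimension $n\geq1$ over $K$. There are hypersurfaces $D',D''\subset\PP^{n+2}_K$ and a model such that, for every closed point $s$ with $\nu(Y_s)>0$, property {\rm (IC)} fails for $D'_s$ and property {\rm (NV)} fails for $D''_s$.
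\end{proposition}

\begin{proof}
Use the notation of Section \ref{ss:cartier}, and choose the model so that the formation of $V_0$ commutes with reduction. We may assume $V_0\neq0$. Both hypersurfaces will be cones, and we compute in the affine chart $\Spec S$ around the vertex. Let $f$ be a form divisible by $g$, put $\delta=\deg f-n-2$, and let $e\gg0$. In any reduction with $\nu(Y_s)>0$, Lemmas \ref{lem:lowest} and \ref{lem:nil} show that
\begin{equation}\label{eq:obstruction}
\tau(S,f^{1-1/q})\subseteq\m^\delta\qquad\text{and}\qquad(f/g)V_0\not\subseteq\tau(S,f^{1-1/q}).
\end{equation}

\emph{Integral closedness.} Over $K$, take a projective birational morphism $Z\to\PP^{n+1}$ such that $Z$ and the strict transform $\widetilde Y$ of $Y'$ are smooth. Since $H^1(Z,\omega_Z)=0$, every element of $H^0(\omega_{\widetilde Y})=H^0(\omega_Y)$ is the residue of a section of $\omega_Z(\widetilde Y)$. Such a section has the form $u\Omega/g$ with $u\in S_{d-n-2}$, and $u$ is determined by the residue. So $u\Omega/g\in H^0(Z,\omega_Z(\widetilde Y))$ for every $u\in V_0$.

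Cover $Z$ by finitely many open sets $Z_j$ with \'etale coordinates $z_{j,1},\ldots,z_{j,n+1}$, such that $\widetilde Y\cap Z_j$ is empty or equal to $V(z_{j,1})$. Put $\zeta_j=d\log z_{j,1}\wedge\cdots\wedge d\log z_{j,n+1}$. For $u\in V_0$, the ratio of $u\Omega/g$ to $\zeta_j$ is regular on $Z_j$.

Let $f$ be a squarefree form divisible by $g$ such that every $z_{j,i}$ is a unit on $\PP^{n+1}\setminus V(f)$. Each $\zeta_j$ has at most simple poles along $V(f)$, so $\zeta_j=v_j\Omega/f$ with $v_j\in S_\delta$. Every valuation of the fraction field of $S$ over $K$ restricts to a valuation of $K(\PP^{n+1})$ with a center in some $Z_j$. Its value on $(f/g)u$ is then at least its value on $v_j$. By the valuative criterion, $(f/g)V_0$ lies in the integral closure of the ideal generated by the $v_j$. Enlarge $A$ so that the identities $\zeta_j=v_j\Omega/f$, and equations of integral dependence for a basis of $(f/g)V_0$, hold over $A$.

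In every reduction, $C(\zeta_j)=\zeta_j$ gives $\Phi(f^{p-1}v_j)=v_j$. So $v_j\in\tau(S,f^{1-1/q})$ for all $e$. By \eqref{eq:obstruction}, this ideal is not integrally closed when $\nu(Y_s)>0$ and $e\gg0$. Take $D'=V(f)$.

\emph{Nadel vanishing.} Take $D''=V(g)$, so that $\delta=d-n-2$. Work in a reduction with $\nu(Y_s)>0$, and let $t=1-1/q$ with $e\gg0$. Let $\mathscr A\subseteq\omega_{\PP^{n+1}}(Y')$ be the preimage of $\pi_*\omega_Y$ under the residue map. In the sequence
$$0\to\omega_{\PP^{n+1}}\to\mathscr A\to\pi_*\omega_Y\to0,$$
the Cartier operator is surjective on the outer sheaves, since $Y$ is smooth and $\pi$ is finite. Hence
$$\mathscr A=C^e(\mathscr A)\subseteq C^e\big(\omega_{\PP^{n+1}}(Y')\big)=\tau(\PP^{n+1},tY')\cdot\omega_{\PP^{n+1}}(Y').$$
By smooth pullback, each $u\in V_0$ lies in $\tau(S,g^t)$ away from the origin.

Write $\tau=\tau(\PP^{n+2},tD'')$. Then $u$ defines a global section of $(\OO_{\PP^{n+2}}/\tau)(\delta-1)$ supported at the vertex. Property (NV) with $m=d$ would give $H^1(\tau(\delta-1))=0$. There would then be a polynomial $u'$ of degree less than $\delta$ with $u-u'\in\tau(S,g^t)$. As this ideal lies in $\m^\delta$, we would have $u'=0$. So $V_0\subseteq\tau(S,g^t)$, which contradicts \eqref{eq:obstruction}.
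\end{proof}

\section{The Equivalence with Weak Ordinarity}

\begin{theorem}\label{thm:main}
Let $\mathcal P$ be any one of {\rm (B)}, {\rm (KB)}, {\rm (IC)}, {\rm (NV)}. The following are equivalent.
\begin{enumerate}
\item Conjecture \ref{conj:wo} holds.
\item For every smooth projective variety $X\subseteq\PP^N_K$ and effective divisor $D$ on $X$, the pair $(X_s,D_s)$ has $\mathcal P$ for a dense set of closed points $s$.
\item Statement {\rm (2)} holds for $X=\PP^N_K$, for all $N$.
\end{enumerate}
Under {\rm (1)}, all four properties hold on a common dense set of closed points. At these points, one dense open set of hyperplanes serves in {\rm (B)} and {\rm (KB)} for all $t$ and $\epsilon$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Theorem \ref{thm:general} and Proposition \ref{prop:other} show that (3) implies (1). Assume (1), and let $(X,D)$ be given. On a curve $\tau(X,\Delta)=\OO_X(-\lfloor\Delta\rfloor)$ and the four properties are immediate, so let $\dim X\geq2$.

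Choose rational numbers $0=\lambda_0<\cdots<\lambda_r=1$ such that $\J(X,tD)$ has a constant value $J_i$ for $\lambda_{i-1}\leq t<\lambda_i$. Choose a general hyperplane section $H_0$ over $K$. It is smooth and connected, is not contained in the support of $D$, and contains no associated point of any $\OO_X/J_i$. Its pullback to a log resolution of $D$ is transverse to the normal crossings divisor there, so
$$\J(H_0,tD|_{H_0})=\J(X,tD)\cdot\OO_{H_0}$$
for all $t$ \cite[9.5.9]{Laz}. Choose a model over which these facts persist in every reduction and the denominators of the $\lambda_i$ are invertible. Apply Theorem \ref{thm:MS} to the two pairs $(X,D)$ and $(H_0,D|_{H_0})$, and let $s$ belong to the resulting dense set.

After localizing $A$, each $J_{i,s}$ is the pushforward of a divisorial sheaf from the reduction of the log resolution \cite[\S3.2]{MS}. It is therefore integrally closed, and (IC) follows using \eqref{eq:rules}. For (NV), note that if $mH-tD_s$ is ample, then $m\geq1$ and $mH-tD$ is ample. Relative Serre vanishing handles all large $m$ at once, for all $s$. For the finitely many remaining pairs $(m,J_i)$, Nadel vanishing over $K$ persists after localizing $A$.

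We turn to (B) and (KB), and omit $s$ from the notation. Fix $i$, and write $\lambda=\lambda_i$ and $J=J_i$. Choose $q=p^e>1$ with $\lambda(q-1)\in\Z$. Locally write $D=\Div(f)$, and put $\varphi=\Phi^e(f^{\lambda(q-1)}\cdot-)$. By \eqref{eq:root},
$$\varphi^j(\OO_X)=\tau\big(X,\lambda(1-q^{-j})D\big)=J\qquad\text{for }j\gg0.$$
Hence $\varphi(J)=J$. Consider the following condition on a hyperplane section $H$ with local equation $l$:
\begin{equation}\label{eq:star}
\varphi(l^{q-1}J)=J\quad\text{on all of }X.\tag{$\star$}
\end{equation}
It does not depend on the local choices.

The section $H_0=V(l_0)$ satisfies \eqref{eq:star}. Indeed, $\varphi(l_0^{q-1}\cdot-)$ induces on $\OO_{H_0}$ the analog of $\varphi$ for $(H_0,D|_{H_0})$. By the argument just given, this maps $J\OO_{H_0}$ onto itself. So $J=\varphi(l_0^{q-1}J)+(J\cap\langle l_0\rangle)$. Since $l_0$ is a nonzerodivisor on $\OO_X/J$,
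$$J\cap\langle l_0\rangle=l_0J=\varphi(l_0^qJ)\subseteq\varphi(l_0^{q-1}J).$$

Condition \eqref{eq:star} is open. To see this, write $l=\sum_jc_j^qx_j$. The $\OO_X$-linear map $\varphi(l^{q-1}\cdot-):F^e_*J\to J$ depends polynomially on $c=(c_j)$. So the set of $(x,c)$ for which it is not surjective at $x$ is closed in $X\times\A^{N+1}$. As $X$ is proper, the image of this set in $\A^{N+1}$ is closed. Raising coordinates to the $q$-th power is a homeomorphism, so \eqref{eq:star} is open in $l$.

Thus there is a dense open set of smooth hyperplane sections $H$, with no component in the support of $D$, that satisfy \eqref{eq:star} for every $i$. For such an $H$, iterating \eqref{eq:star} gives
$$J=\Phi^{ej}\big(f^{\lambda(q^j-1)}l^{q^j-1}J\big)\subseteq\tau\big(X,(1-q^{-j})(\lambda D+H)\big)\qquad\text{for all }j\geq1.$$
Let $\lambda_{i-1}\leq t<\lambda$ and $0\leq\epsilon<1$, and take $j\gg0$. Then
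$$J\subseteq\tau(X,tD+\epsilon H)\subseteq\tau(X,tD)=J,$$
which is (KB). Restricting to $H$ by \eqref{eq:adj} gives
$$J\OO_H\subseteq\tau\big(H,(1-q^{-j})\lambda D|_H\big)\subseteq\tau(H,tD|_H)\subseteq J\OO_H,$$
which is (B). This covers all $t<1$, and the remaining exponents follow from \eqref{eq:rules}.
\end{proof}

\section{Further Questions}

Theorem \ref{thm:dim3} gives an exact criterion at each large prime. Theorem \ref{thm:general} gives only a necessary condition, because the singularities of $Y'$ and the moving divisor on $Y$ may contribute further obstructions.

\begin{Question}
Given a smooth projective variety $Y$ over a number field, is there a family of pairs $(\PP^N,\Delta+tD)$ that satisfies Bertini's theorem for all $t$ at exactly those large primes where $\nu(Y_s)=0$?
\end{Question}

By Theorem \ref{thm:main} and \cite{MS}, Bertini's theorem for all pairs implies the comparison of test ideals with multiplier ideals for all pairs. The proof passes through auxiliary varieties of larger dimension. It would be interesting to know how much arithmetic is contained in the first open case.

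\begin{Question}
Suppose that {\rm (B)} holds at a dense set of primes for every divisor on every smooth projective threefold. Does every curve over a number field then have infinitely many ordinary primes?
\end{Question}

\end{document}
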